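\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\set}[2]{\ensuremath{ \{ \, #1 \mid #2 \, \} }}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A pumping proof of the non-closure under complementation
for unambiguous linear grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martynova and Okhotin
(``Non-closure under complementation for unambiguous linear grammars'',
\emph{Inf.\ Comput.}, 2023)
found an unambiguous linear language with a non-context-free complement.
This paper gives a short elementary proof of their theorem, for the same language.
The theory of semilinear sets is not needed:
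it is enough to take one string from the complement
and to pump up its parse tree in three places.
\end{abstract}

\sloppy

\section{Introduction}

Complementation preserves the deterministic context-free languages~\cite{GinsburgGreibach},
but not the context-free languages in general~\cite{Scheinberg}.
Both facts have textbook proofs.
For the unambiguous languages, which lie between these two families,
the answer is also negative, but it has required heavier tools.

The first counterexample is due to Hibbard and Ullian~\cite{HibbardUllian}:
an unambiguous subset of $a^*b^*c^*d^*$ whose complement is not context-free.
Martynova and Okhotin~\cite{MartynovaOkhotin} strengthened this result
by finding a counterexample that has an \emph{unambiguous linear} grammar.
Both proofs rest on the theory of bounded languages
of Ginsburg and Spanier~\cite{GinsburgSpanier_bounded,GinsburgSpanier_presburger},
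which describes the context-free subsets of $a_1^* \ldots a_k^*$
as finite unions of stratified linear sets.
Martynova and Okhotin take a point in one of these linear sets,
and move it to a second and then to a third point
by removing and adding basis vectors.
The moves are justified by three successive claims,
which use bounds on the sizes of the vectors and on their contributions.

This paper proves the theorem of Martynova and Okhotin directly on parse trees.
The witness language is theirs,
and so is the plan of pushing a point into the language
along vectors with at most two non-zero coordinates.
What is new is the choice of the point.
Their language is a union of four parts,
and the point used here lies on the boundary of three of them at once.
Near this point, membership in the language
means that three comparisons \emph{do not all have the same outcome}.
A pump involves only two symbols and cannot reverse all three comparisons,
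so it has to preserve each of them.
This one observation identifies three pumps,
which together lead into the fourth part.
Nothing is ever pumped down, and no constant bound on the size of a pump is needed.

The ``not all equal'' function of three bits
is a familiar example in the complexity of Boolean functions:
it is a disjoint union of three conjunctions of two literals,
and yet it is sensitive to all three bits at the zero input,
see Nisan and Szegedy~\cite{NisanSzegedy}
and Ben-David et al.~\cite{BenDavidHatamiTal}.
Recently, Arenas et al.~\cite{ArenasBroadrickLiewVandenBroeck}
used it to bound the cost of negating d-DNNF circuits.
The present proof comes from noticing this function
inside the language of Martynova and Okhotin.

\section{Grammars and pumps}

A \emph{grammar} always means a context-free grammar $G=(\Sigma, N, R, S)$,
with alphabet $\Sigma$, nonterminal symbols $N$, rules $R$ and initial symbol $S$.
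It is \emph{linear} if no rule has two or more nonterminal symbols on its right-hand side,
and \emph{unambiguous} if no string has two distinct parse trees.
The only result used without proof is that the context-free languages
are closed under intersection with regular languages~\cite{BarHillelPerlesShamir}.

Let $\Sigma=\{a_1, \ldots, a_k\}$.
For a string $w$, let $\psi(w) \in \mathbb{N}^k$ be the vector
whose $j$-th coordinate is the number of occurrences of $a_j$ in $w$.
A string in $a_1^* \ldots a_k^*$ is determined by its vector.
Vectors are compared coordinatewise.

\begin{definition}
Let $T$ be a parse tree of a string $w$,
and take two nodes of $T$, one below the other,
labelled with the same nonterminal symbol.
They split the string as $w=uxzyu'$,
where $xzy$ is the yield of the upper node and $z$ is the yield of the lower node.
The vector $\psi(xy)$ is called a \emph{pump} of $T$.
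\end{definition}

The next lemma collects three standard facts about pumps,
which go back to Parikh~\cite{Parikh},
Ginsburg and Spanier~\cite{GinsburgSpanier_bounded}
and Ogden~\cite{Ogden}, respectively.

\begin{lemma}\label{pump_lemma}
For every grammar $G$ with $L(G) \subseteq a_1^* \ldots a_k^*$,
there is a number $p \geqslant 1$,
such that the following holds for every parse tree $T$ of a string $w$, with $v=\psi(w)$.
\begin{enumerate}
\item[\textup{(a)}]
	Adding any pumps of $T$ to $v$, with repetitions allowed,
	gives a point in $\psi(L(G))$.
\item[\textup{(b)}]
	Every pump $\beta$ of $T$ has at most two non-zero coordinates,
	and $\beta \leqslant v$.
\item[\textup{(c)}]
	If $v_j \geqslant p$, then $T$ has a pump $\beta$ with $\beta_j>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a)
The fragment of $T$ between the two nodes of a pump
derives $xAy$ from their common label $A$.
Inserting a copy of this fragment at a node labelled with $A$
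gives a parse tree and adds $\psi(xy)$ to its vector.
No nodes are lost, so any pump of $T$ can be inserted again afterwards.

(b)
Clearly, $\psi(xy) \leqslant v$.
Doubling the fragment gives $uxxzyyu' \in a_1^* \ldots a_k^*$,
and hence each of $x$ and $y$ is a power of a single symbol.

(c)
Let $r \geqslant 2$ bound the lengths of the right-hand sides of the rules,
and let $p=r^{|N|}+1$.
The \emph{weight} of a node is the number of leaves $a_j$ in its subtree.
Descend from the root to a leaf, always choosing a heaviest child.
The weight goes from $v_j>r^{|N|}$ down to $1$,
and each step divides it by at most $r$,
so it strictly decreases more than $|N|$ times.
Two of the nodes at which it decreases have the same label.
Their weights are different, and so they define a pump with $\beta_j>0$.
\end{proof}

\section{The non-closure result}

The language of Martynova and Okhotin~\cite{MartynovaOkhotin}
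is $L = L_1 \cup L_2 \cup L_3 \cup L_4$ over $\Sigma=\{a_1, \ldots, a_9\}$, where
\begin{align*}
	L_1 &= \set{a_1^{i_1} \ldots a_9^{i_9}}{i_1 \leqslant i_9, \; i_2 \leqslant i_7, \; i_3 \leqslant i_5}, \\
	L_2 &= \set{a_1^{i_1} \ldots a_9^{i_9}}{i_1 > i_9, \; i_2 \leqslant i_6, \; i_3 \leqslant i_4}, \\
	L_3 &= \set{a_1^{i_1} \ldots a_9^{i_9}}{i_1 \leqslant i_8, \; i_2 > i_7, \; i_3 > i_4}, \\
	L_4 &= \set{a_1^{i_1} \ldots a_9^{i_9}}{i_1 > i_8, \; i_2 > i_6, \; i_3 > i_5}.
\end{align*}

\begin{theorem}[Martynova and Okhotin~\cite{MartynovaOkhotin}]\label{main_theorem}
The language $L$ has an unambiguous linear grammar,
and $\Sigma^* \setminus L$ is not context-free.
\end{theorem}

The first assertion is routine, and the construction is essentially the original one.
A string in $a_1^* \ldots a_9^*$ consists of three nested layers
of the form $a^\ell \cdots b^m c^n$,
where $(a,b,c)$ is $(a_1,a_8,a_9)$, $(a_2,a_6,a_7)$ and $(a_3,a_4,a_5)$, in this order.
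Each $L_t$ imposes one of the following four conditions on each layer.
\begin{equation*}
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
	\ell \leqslant n: & A \to aAc \mid B  & B \to Bc \mid C   & C \to Cb \mid D \\
	\ell > n:         & A \to aAc \mid aB & B \to aB \mid C   & C \to Cb \mid D \\
	\ell \leqslant m: & A \to Ac \mid B   & B \to aBb \mid C  & C \to Cb \mid D \\
	\ell > m:         & A \to Ac \mid B   & B \to aBb \mid aC & C \to aC \mid D
\end{array}
\end{equation*}
The rules in each row derive $a^\ell D b^m c^n$ from $A$
exactly when the condition holds.
The derivation is unique,
because $\ell$, $m$ and $n$ determine how many times each rule is applied.
Take a separate copy of the appropriate row for each layer,
and replace $D$ with the symbol $A$ of the next layer,
or with $\epsilon$ in the last layer.
This is an unambiguous linear grammar for $L_t$,
with some initial symbol $S_t$.
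Any two of the four languages have opposite inequalities in their definitions,
and are therefore disjoint.
Hence, adding the rules $S \to S_1 \mid S_2 \mid S_3 \mid S_4$
gives an unambiguous linear grammar for $L$.

\begin{proof}[Proof that $\Sigma^* \setminus L$ is not context-free]
Otherwise, there is a grammar for $a_1^* \ldots a_9^* \setminus L$.
Let $p$ be its constant from Lemma~\ref{pump_lemma},
let $q=2p+2$, and consider the point
\begin{equation*}
\begin{array}{cccccccccc}
	& v_1 & v_2 & v_3 & v_4 & v_5 & v_6 & v_7 & v_8 & v_9 \\
v =	& (p, & p+1, & p, & p, & q, & q, & p, & q, & p).
\end{array}
\end{equation*}

\begin{claim}
Let $0 \leqslant \beta \leqslant v$.
Then $v+\beta \notin \psi(L)$ if and only if the three statements
\begin{equation*}
	X\colon \beta_1>\beta_9, \qquad
	Y\colon \beta_7>\beta_2, \qquad
	Z\colon \beta_3>\beta_4
\end{equation*}
are all true or all false.
\end{claim}

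Indeed, the point $i=v+\beta$ satisfies
$i_1, i_2, i_3 \leqslant q \leqslant i_5, i_6, i_8$.
So it is not in $\psi(L_4)$,
and it passes the comparisons with $i_5$, $i_6$ and $i_8$
in $L_1$, $L_2$ and $L_3$.
The statements $X$, $Y$ and $Z$ mean that
$i_1>i_9$, $i_2 \leqslant i_7$ and $i_3>i_4$, respectively.
Thus, the conditions of membership in $\psi(L_1)$, $\psi(L_2)$ and $\psi(L_3)$ become
\begin{equation*}
	Y \land \lnot X, \qquad X \land \lnot Z, \qquad Z \land \lnot Y.
\end{equation*}
All three fail exactly when $Y \Rightarrow X \Rightarrow Z \Rightarrow Y$,
which proves the claim.

Taking $\beta=0$ shows that $v \notin \psi(L)$,
so the string $a_1^{v_1} \ldots a_9^{v_9}$ has a parse tree $T$.
By (a) and (b), the claim applies to every pump $\beta$ of $T$,
and $v+\beta \notin \psi(L)$.
The statements $X$, $Y$ and $Z$ cannot all be true,
as this would take three non-zero coordinates $\beta_1$, $\beta_7$ and $\beta_3$.
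Therefore, they are all false, and every pump of $T$ satisfies
\begin{equation*}
	\beta_1 \leqslant \beta_9, \qquad
	\beta_7 \leqslant \beta_2, \qquad
	\beta_3 \leqslant \beta_4.
\end{equation*}

By (c), the tree $T$ has pumps $\beta$, $\beta'$ and $\beta''$
with $\beta_1>0$, $\beta'_7>0$ and $\beta''_3>0$.
By the above inequalities and by (b),
their non-zero coordinates are exactly $\{1,9\}$, $\{2,7\}$ and $\{3,4\}$.
Then the point $i=v+q(\beta+\beta'+\beta'')$
has $i_1, i_2, i_3 > q = i_5 = i_6 = i_8$.
It belongs to $\psi(L_4)$, which contradicts (a).
\end{proof}

Martynova and Okhotin~\cite[Lemma~1]{MartynovaOkhotin} also show that
$\mathbb{N}^9 \setminus \psi(L)$ is not a finite union of linear sets
$\set{\alpha+\sum_s c_s\beta^s}{c_s \in \mathbb{N}}$
in which each basis vector $\beta^s \in \mathbb{N}^9$
has at most two non-zero coordinates.
The same proof gives this statement.
Given such a union, let $p$ exceed all coordinates of all shift vectors $\alpha$,
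write $v=\alpha+\sum_s c_s\beta^s$ in one of the sets,
and call the vectors $\beta^s$ with $c_s>0$ the pumps.
Properties (a)--(c) are then immediate,
with $\mathbb{N}^9 \setminus \psi(L)$ in place of $\psi(L(G))$,
and nothing else about pumps was used.

\section{Conclusion}

The non-closure of the unambiguous linear languages under complementation,
and with it the theorem of Hibbard and Ullian~\cite{HibbardUllian},
can thus be presented in a first course on formal languages.
The only step beyond the usual use of Ogden's lemma
is that several pumps are taken from the same parse tree.

The questions raised by Martynova and Okhotin~\cite{MartynovaOkhotin}
on complementing conjunctive grammars and unambiguous multi-component grammars
are not addressed by this argument.
It would also be interesting to determine the least $k$
for which some unambiguous linear subset of $a_1^* \ldots a_k^*$
has a non-context-free complement.

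\end{document}
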